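# P.C.F. Self-Similar Sets with a Prescribed Space of Self-Similar Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Many p.c.f. self-similar sets carry a self-similar energy, and Peirone found one that carries none. We determine which spaces of self-similar energies can occur. Up to Euclidean factors, they are exactly the sets defined by polynomial equations and strict inequalities with integer coefficients. We also prove that deciding whether a self-similar energy exists is complete for the existential theory of the reals, and in particular NP-hard. This remains true for Euclidean fractals generated by similarities of ratio 1/2 with the open set condition, all of whose vertices are fixed points.*

## 1. Introduction.

Analysis on a self-similar set starts from a self-similar energy: a Dirichlet form that reproduces itself, up to constant factors, on each of the copies making up the set. On the p.c.f. sets of Kigami [6], [8], finding one is a finite-dimensional problem. One looks for positive *weights*, one for each copy, and for an electrical network on the vertices that is fixed by the corresponding renormalization operator. Such a network is called an *eigenform*.

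For prescribed weights, Lindstrøm [9] proved existence on nested fractals. Sabot [17] gave general criteria for existence and for non-existence, which were improved by Metz [11] and extended to $p$-energies by Cao, Gu and Qiu [2].

When the weights are also unknown, a solution is called a *G-eigenform*. G-eigenforms exist on several large classes of fractals [4], [13], [14]. If all vertices are fixed points, they exist after a suitable change of the generating maps [15]. For the given maps, Peirone [16] settled a long-standing problem by exhibiting a fractal with no G-eigenform. All the solutions are known in special cases, such as the Sierpinski gasket [17] and its twisted version [3]. This leaves the following question.

> *Which p.c.f. self-similar sets have a G-eigenform, and what can the set of all solutions look like?*

Let $\mathcal M(\mathcal F)$ be the space of all solutions on a fractal $\mathcal F$. A point of it consists of weights together with an eigenform, the latter taken up to a constant factor. Call a set $X\subseteq(0,1)^n$ *primary* if it is defined by finitely many conditions $f=0$ and $f>0$, where the $f$ are polynomials with integer coefficients. We prove three results.

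1. For every primary set $X$ there is a connected p.c.f. self-similar set with $\mathcal M(\mathcal F)$ homeomorphic to $X\times\mathbb R^d$ for some $d$. The coordinates on $X$ are $n$ of the weights (Theorem 3.2). Conversely, every $\mathcal M(\mathcal F)$ is homeomorphic to a primary set (Remark 2.1). Non-existence is the case $X=\varnothing$.

2. If only inequalities are used to define $X$, the fractal can be taken in the narrower class of [15], [16], where every vertex is a fixed point. It can also be generated by Euclidean similarities of ratio $1/2$ with the open set condition (Theorem 4.3).

3. Deciding whether a G-eigenform exists is $\exists\mathbb R$-complete, even in this narrower class (Theorem 5.1). In other words, it is as hard as deciding whether an arbitrary system of polynomial equations has a real solution.

So, under standard assumptions of complexity theory, neither existence nor non-existence has an efficiently verifiable criterion. The space $\mathcal M(\mathcal F)$ can have the homotopy type of any finite complex, and it need not be a manifold. A fractal can also force one of its weights to be any given algebraic number in $(0,1)$.

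These statements are modelled on Mnëv's universality theorem for point configurations [12] and on Vakil's theorem for moduli spaces [19]. To our knowledge, no result of this kind was known for energies on fractals. As in [16], we work with effective resistances. Our cells are arranged in a tree, so resistances add (compare [7]) and renormalization acts on them linearly. Two cells glued suitably are forced to have weights $\xi$ and $1-\xi$, and serve as a variable. Section 3 constructs cells that impose an equation on the variables, and Section 4 constructs cells that impose an inequality.

## 2. Definitions and Notation.

We use the setting of [8]. Let $S$ be a finite set of *letters* and let $\sigma$ be the shift on $\Sigma=S^{\mathbb N}$. We write $w^\infty$ for the periodic sequence $www\cdots$, and $P_i=i^\infty$ for $i\in S$.

A self-similar set is a compact metrizable space $K$ with continuous injections $\psi_i:K\to K$, $i\in S$, and a continuous surjection $\pi:\Sigma\to K$ such that $\pi(i\omega)=\psi_i(\pi(\omega))$. A sequence is *critical* if its image lies in two of the sets $\psi_i(K)$. The set is *p.c.f.* if the sequences $\sigma^k\omega$, with $\omega$ critical and $k\ge1$, are finite in number. Their images form the set $V$ of *vertices*.

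By a *fractal* $\mathcal F$ we mean a connected p.c.f. self-similar set together with its maps. The sets $\psi_i(V)$ are its *cells*, and their union $V^{(1)}$ contains $V$. We say that $\mathcal F$ has *fixed vertices* if every vertex is the fixed point of some $\psi_i$. Such fractals belong to the class of [15], [16].

Let $\widetilde{\mathcal D}$ be the set of forms
$$E(f)=\sum_{\{u,v\}\subseteq V}c_{uv}\,(f(u)-f(v))^2,\qquad c_{uv}\ge0,$$
that vanish only on constant functions. For weights $s\in(0,\infty)^S$, the renormalization operator on $\widetilde{\mathcal D}$ is
$$\Lambda_s(E)(f)=\min\Big\{\sum_{i\in S}s_i^{-1}E(g\circ\psi_i):\ g\in\mathbb R^{V^{(1)}},\ g|_V=f\Big\}.$$
Our weights are the reciprocals of those in [16]. We call $E$ an *$s$-eigenform* if $\Lambda_s(E)=E$; any other eigenvalue can be absorbed into $s$. The solution $(s,E)$ is *regular* if all $s_i<1$. For the passage from eigenforms to energies on $K$, see [8, Chapter 3].

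The weights $s$ are *admissible* if an $s$-eigenform exists. Let $\mathcal W(\mathcal F)$ be the set of admissible weights, and let $\mathcal M(\mathcal F)$ be the space of solutions $(s,E)$, with $E$ taken up to a positive factor.

**Remark 2.1.** The space $\mathcal M(\mathcal F)$ is homeomorphic to a primary set. Indeed, a coefficient $c_{uv}$ of an eigenform is positive exactly when $u$ and $v$ lie in the closure of one component of $K\setminus V$ [8, Theorem 3.2.11]. So all eigenforms have the same nonzero coefficients. Normalize their sum to be $1/2$, and use them and the numbers $s_i/(1+s_i)$ as coordinates. By Cramer's rule, $\Lambda_s(E)=E$ is then a system of rational equations over $\mathbb Q$ with nonvanishing denominators. This remark is not used below.

A *pair* is a set of two distinct vertices. Real functions on pairs are regarded as vectors. The *effective resistance* of $E\in\widetilde{\mathcal D}$ is the vector given by
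$$R_E(u,v)^{-1}=\min\{E(f):f(u)=0,\ f(v)=1\}.$$
It is a metric on $V$ [8, Section 2.1]. Moreover, $E$ and $R_E$ determine each other continuously. Indeed, for $o\in V$, the matrix $\frac12(R_E(u,o)+R_E(v,o)-R_E(u,v))$ is the inverse of the matrix of $E$ on the functions vanishing at $o$.

Inequalities between vectors are meant in every coordinate, and $\rho$ denotes the spectral radius. For a non-negative matrix $H$ and a vector $\gamma>0$, the following are equivalent: $\rho(H)<1$; some $t>0$ satisfies $Ht<t$; the system $t=Ht+\gamma$ has a positive solution.

We now describe the fractals to be used, by the usual quotient construction (see [1], [6]). Let $T$ be a tree whose nodes are the letters. For every ordered couple $i,j$ of adjacent letters, choose an eventually periodic sequence $q_{ij}$. Let $V$ be the set of all $\sigma^kq_{ij}$, $k\ge0$. We require:

- **(T1)** $q_{ij}\ne q_{il}$ if $j\ne l$;
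- **(T2)** no sequence $iq_{ij}$ belongs to $V$.

Identify $wiq_{ij}$ with $wjq_{ji}$ for every finite word $w$ and every edge $\{i,j\}$. By (T1) and (T2), a sequence can be written as $wiq_{ij}$ in at most one way, and the elements of $V$ cannot be so written. We thus get an equivalence relation with classes of at most two elements. It is closed, because identified sequences with long $w$ are close to each other. Also, $i\omega$ and $i\omega'$ are equivalent exactly when $\omega$ and $\omega'$ are.

Hence the quotient $K$, with the maps induced by $\omega\mapsto i\omega$, is a p.c.f. self-similar set whose set of vertices is $V$. It is connected because $T$ is [8, Theorem 1.6.2]. We call it a *tree fractal*. Two cells meet only if their letters are adjacent, and then only at $\psi_i(q_{ij})=\psi_j(q_{ji})$. A vertex lies only in the cell of its first letter.

Given a pair $\{u,v\}$, let $i_0,\dots,i_p$ be the path in $T$ from the first letter of $u$ to the first letter of $v$. The entry and exit points in its cells are
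$$e_0=\sigma u,\qquad e_l=q_{i_li_{l-1}}\ \ (l>0),\qquad f_l=q_{i_li_{l+1}}\ \ (l<p),\qquad f_p=\sigma v.$$
By (T1) and (T2), $e_l\ne f_l$. Define a non-negative matrix $M_s$ by
$$(M_sR)(u,v)=\sum_{l=0}^p s_{i_l}R(e_l,f_l).\tag{2.1}$$
We say that $\{u,v\}$ *leads directly* to each pair $\{e_l,f_l\}$. The relation *leads to* is the reflexive and transitive closure of this one.

**Lemma 2.2.** *On a tree fractal, $R_{\Lambda_s(E)}=M_sR_E$. In particular, $E$ is an $s$-eigenform if and only if $M_sR_E=R_E$.*

Proof. This is the series law. The number $R_{\Lambda_s(E)}(u,v)^{-1}$ is the minimum of $\sum_i s_i^{-1}E(g\circ\psi_i)$ over all $g$ with $g(u)=0$ and $g(v)=1$. If $\delta_l$ is the increment of $g\circ\psi_{i_l}$ from $e_l$ to $f_l$, this sum is at least
$$\sum_l\frac{\delta_l^2}{s_{i_l}R_E(e_l,f_l)}.$$
For given increments, equality is attained by taking $g$ optimal in each cell of the path and constant on each subtree hanging from the path. Minimizing under $\sum\delta_l=1$ gives the reciprocal of $(M_sR_E)(u,v)$. ∎

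A set $C$ of pairs is a *core* if:

- **(C1)** the pairs in $C$ lead only to pairs in $C$;
- **(C2)** every pair leads to a pair in $C$;
- **(C3)** the graph on $V$ with edge set $C$ has no cycles.

By (C1), $M_s$ acts on functions on $C$. Let $L_s$ be the set of positive functions on $C$ that it fixes. By Lemma 2.2, $L_s\neq\varnothing$ when $s$ is admissible.

**Lemma 2.3.** *Let $C$ be a core and suppose $L_s\ne\varnothing$. The following are equivalent:*

- *(a) $s$ is admissible;*
- *(b) $M_s$ has a positive fixed vector;*
- *(c) the sequence $M_s^k\mathbf 1$ is bounded.*

*In this case $E\mapsto R_E|_C$ is a bijection from the $s$-eigenforms onto $L_s$. The eigenform corresponding to $\ell\in L_s$ depends continuously on $(s,\ell)$.*

Proof. Lemma 2.2 shows that (a) implies (b), and (b) implies (c) because $M_s$ is non-negative.

Assume (c) and take $\ell\in L_s$. Outside $C$, write $M_sR=M'(R|_{C^c})+M''(R|_C)$. Extend $\ell$ by zero. Then $M_s^k\ell$ equals $\sum_{j<k}(M')^jM''\ell$ outside $C$. By (c), this series converges to a vector $R'$, and $R'>0$ by (C2). Since $(M')^kR'\to0$, we have $\rho(M')<1$. Therefore
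$$R=\big(\ell,\ (I-M')^{-1}M''\ell\big)$$
is the only fixed vector extending $\ell$. It is positive and continuous in $(s,\ell)$, and $M_s^kR_0\to R$ for every extension $R_0$ of $\ell$.

It remains to see that $R$ is an effective resistance. By (C3), $C$ is contained in a spanning tree on $V$. Give the edges in $C$ the resistances $\ell$, and the other edges of this tree resistance $1$. The resulting $E_0\in\widetilde{\mathcal D}$ satisfies $R_{E_0}|_C=\ell$. Put $E_k=\Lambda_s^k(E_0)$, so that $R_{E_k}\to R$.

Since $c_{uv}(E_k)\le R_{E_k}(u,v)^{-1}$, a subsequence converges to a form $E$. In the limit, $E(f)\ge(f(u)-f(v))^2/R(u,v)$ for all pairs, so $E\in\widetilde{\mathcal D}$. By continuity $R_E=R$, and $E$ is an $s$-eigenform by Lemma 2.2. ∎

## 3. The Example for Equations.

The letters $x_1,\bar x_1,\dots,x_N,\bar x_N$ will be called *literals*. For a word $m$ in the literals and $\xi\in(0,1)^N$, let $m(\xi)$ be the product obtained by substituting $\xi_i$ for $x_i$ and $1-\xi_i$ for $\bar x_i$. We first put a primary set in a normal form.

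**Lemma 3.1.** *For every primary set $X\subseteq(0,1)^n$ there are $N\ge n$ and nonempty words $m_e,m'_e$, $e=1,\dots,h$, such that projection to the first $n$ coordinates maps*
$$Y=\{\xi\in(0,1)^N:\ m_e(\xi)=m'_e(\xi)\ \text{ for } e=1,\dots,h\}$$
*homeomorphically onto $X$. The inverse is given by rational functions over $\mathbb Q$.*

Proof. Use the coordinates $\lambda_i=\xi_i/(1-\xi_i)\in(0,\infty)$. After clearing denominators, $X$ is defined by conditions $f=g$ and $f>g$, where $f$ and $g$ are nonzero polynomials with non-negative integer coefficients. Replace $f>g$ by $f=g+\lambda$, with a new positive variable $\lambda$.

Introduce further positive variables for the constant $1$ and for all partial sums and products. The equations then have the forms
$$\lambda=1,\qquad \lambda=\lambda',\qquad \lambda=\lambda'\lambda'',\qquad \lambda=\lambda'+\lambda''.$$
Replace each equation of the last form by $\lambda''=\lambda'\mu$ and $\lambda=\lambda'(1+\mu)$, with a new positive variable $\mu$. Each new variable is a rational function of the original ones, without poles on $X$.

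Now write every variable as $\xi/(1-\xi)$, and note that $1+\xi/(1-\xi)=1/(1-\xi)$. After clearing denominators and multiplying by $\xi_1$, every equation has the required form. ∎

**Theorem 3.2.** *For every primary set $X\subseteq(0,1)^n$ there are a fractal $\mathcal F$, letters $x_1,\dots,x_n$, an integer $d$, and a homeomorphism*
$$\mathcal M(\mathcal F)\longrightarrow X\times\mathbb R^d$$
*whose first component is $(s,E)\mapsto(s_{x_1},\dots,s_{x_n})$. The same holds for the subspace of regular solutions. Moreover, $\mathcal F$ has rational admissible weights if and only if $X$ has a rational point.*

Proof. Take $Y$ as in Lemma 3.1. The letters are $0$, the literals, and three letters $z_e,a_e,b_e$ for each equation. We drop the indices, so that each formula stands for one formula per variable or per equation. Put
$$A=abm,\qquad B=bam',\qquad Q_a=bmP_z,\qquad Q_b=am'P_z.$$
The tree and the gluing points are as follows.

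| edge $i,j$ | $q_{ij}$ | $q_{ji}$ |
|---|---|---|
| $0,\ x$ | $P_{\bar x}$ | $P_0$ |
| $x,\ \bar x$ | $P_{\bar x}$ | $P_x$ |
| $0,\ z$ | $A^\infty$ | $P_0$ |
| $z,\ a$ | $A^\infty$ | $Q_a$ |
| $z,\ b$ | $B^\infty$ | $Q_b$ |

The set $V$ consists of:

- the points $P_0$, $P_x$ and $P_{\bar x}$;
- the points $wP_z$ and $wA^\infty$, where $w$ is a proper suffix of $A$, possibly empty;
- the points $wP_z$ and $wB^\infty$, where $w$ is a proper suffix of $B$, possibly empty.

Condition (T1) is clear. For (T2), note that the only vertices beginning with $0$ or $z$ are $P_0$ and $P_z$. The only vertices ending in $P_0$, $P_x$ or $P_{\bar x}$ are these points themselves. Finally, $aQ_a$ and $bQ_b$ contain both $a$ and $b$, while no vertex ending in $P_z$ does. So the table defines a tree fractal $\mathcal F$.

*Step 1: the core.* Let $C$ consist of the pairs $\{P_x,P_{\bar x}\}$, $\{wP_z,wA^\infty\}$ and $\{wP_z,wB^\infty\}$, with $w$ as above. By (2.1),
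$$\begin{aligned}
(M_sR)(P_x,P_{\bar x})&=(s_x+s_{\bar x})R(P_x,P_{\bar x}),\\
(M_sR)(P_z,A^\infty)&=s_zR(P_z,A^\infty)+s_aR(bmP_z,\,bmA^\infty),\\
(M_sR)(cwP_z,\,cwA^\infty)&=s_cR(wP_z,\,wA^\infty).
\end{aligned}\tag{3.1}$$
Here $c$ is a letter and $cw$ is a proper suffix of $A$. The same formulas hold with $B,b,a,m'$ in place of $A,a,b,m$. This proves (C1).

The points $wA^\infty$ and $wB^\infty$ are all distinct, since $a$ occurs once in each period and is followed by $b$ in $A^\infty$ but by a literal in $B^\infty$. Thus each pair in $C$ has a point lying in no other pair of $C$, which proves (C3).

For (C2) we use the formulas
$$\begin{aligned}
(M_sR)(P_0,P_{\bar x})&=(s_0+s_x)R(P_0,P_{\bar x})+s_{\bar x}R(P_x,P_{\bar x}),\\
(M_sR)(P_0,A^\infty)&=(s_0+s_z)R(P_0,A^\infty)+s_aR(bmP_z,\,bmA^\infty).
\end{aligned}\tag{3.2}$$
A pair containing $u$ leads directly to a pair containing $\sigma u$. So a pair with an eventually constant point leads to a pair containing some $P_i$.

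If neither point is eventually constant, both involve only literals and letters of types $a$ and $b$. After some shifts their first letters differ. The pair then leads to a pair containing some $q_{ij}$ with $i$ one of these letters, and every such $q_{ij}$ is eventually constant. Hence every pair leads to a pair $\{P_i,v\}$.

Removing the initial letters $i$ from $v$ and taking one more step, we reach a pair $\{P_i,q_{ij}\}$ with $i\in\{0,x,\bar x,z\}$. This pair is in $C$, or it is one of
$$\{P_0,P_{\bar x}\},\quad\{P_0,A^\infty\},\quad\{P_0,P_x\},\quad\{P_0,P_z\}.$$
The last two lead directly to the first two, and these lead to $C$ by (3.2). So $C$ is a core.

Put $\xi_i=s_{x_i}$. By (3.1), $L_s\ne\varnothing$ if and only if
$$s_x+s_{\bar x}=1,\qquad s_z+s_as_b\,m(\xi)=1,\qquad s_z+s_as_b\,m'(\xi)=1.\tag{3.3}$$
In that case an element of $L_s$ is specified by arbitrary positive values on the $N+2h$ pairs $\{P_x,P_{\bar x}\}$, $\{P_z,A^\infty\}$ and $\{P_z,B^\infty\}$. Note that (3.3) forces $m(\xi)=m'(\xi)$. This is the purpose of the letters $z,a,b$.

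*Step 2: the admissible weights.* Assume (3.3). We claim that $s$ is admissible if and only if
$$s_0+s_x<1,\qquad s_0+s_z<1,\qquad s_as_b<1.\tag{3.4}$$

Let $R$ be a positive fixed vector of $M_s$. The first two inequalities follow from (3.2). The words $m$ and $m'$ begin with literals, so keeping only the first term in (2.1) gives
$$R(Q_a,m'P_z)>s_bR(mP_z,Q_b)>s_bs_aR(Q_a,m'P_z).$$
This gives the third inequality.

Conversely, assume (3.4) and put $R_k=M_s^k\mathbf 1$. The vector $\mathbf 1$ is the effective resistance of a complete graph with equal conductances. So every $R_k$ is a metric, by Lemma 2.2. The sequence $R_k$ is bounded on $C$, because $L_s\ne\varnothing$.

Call a vertex $v$ *tame* if $R_k(P_0,v)$ is bounded in $k$, with $P_0$ itself counted as tame. By the triangle inequality and Lemma 2.3, it suffices to show that all vertices are tame. If one point of a pair in $C$ is tame, so is the other.

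By (3.2) and (3.4), $P_{\bar x}$ and $A^\infty$ are tame. Hence so are $P_x$, $P_z$ and $B^\infty$. If $c$ is a literal, $cv\in V$ and $v$ is tame, then formula (2.1) for $R_{k+1}(P_0,cv)$ involves only tame points, so $cv$ is tame. Thus $wP_z$ is tame for every suffix $w$ of $m$ or $m'$. It follows that
$$\begin{aligned}
R_{k+1}(P_0,Q_a)&=s_0R_k(P_0,A^\infty)+s_zR_k(P_0,B^\infty)+s_bR_k(Q_b,mP_z)\\
&\le s_bR_k(P_0,Q_b)+\text{const}.
\end{aligned}$$
In the same way, $R_{k+1}(P_0,Q_b)\le s_aR_k(P_0,Q_a)+\text{const}$. Since $s_as_b<1$, both $Q_a$ and $Q_b$ are tame. Every remaining vertex forms a pair of $C$ with some $wP_z$, and so is tame. This proves the claim.

*Step 3: conclusion.* By (3.3) and (3.4), the admissible weights are obtained exactly as follows.

1. Choose $\xi\in Y$, and put $s_{x_i}=\xi_i$ and $s_{\bar x_i}=1-\xi_i$.
2. For each equation, choose $s_a,s_b>0$ with $s_as_b<1$, and put $s_z=1-s_as_b\,m(\xi)$, which lies in $(0,1)$.
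3. Choose $s_0$ strictly between $0$ and the least of the numbers $1-s_x$ and $1-s_z$.

Hence $\mathcal W(\mathcal F)\cong Y\times\mathbb R^{2h+1}$. By Lemma 2.3 and Step 1, $\mathcal M(\mathcal F)\cong\mathcal W(\mathcal F)\times\mathbb R^{N+2h-1}$. For regular solutions, the region $s_as_b<1$ is replaced by the square $(0,1)^2$. If $\xi$ is rational, all the choices can be made rational. Lemma 3.1 completes the proof. ∎

For example, take $N=h=1$, $m=xx$ and $m'=\bar x$. We get a fractal with six cells that has self-similar energies, all with $s_x=(\sqrt5-1)/2$.

## 4. The Example with Fixed Vertices.

The preceding construction uses vertices that are not fixed points. To avoid them, we let the resistances outside the core carry out the computation.

A *circuit* is a finite set $G$ of *gates* of two kinds.

- A *sum gate* $g$ has two inputs $a,b\in(G\setminus\{g\})\cup\{0\}$.
- A *product gate* has a literal $c$ and one input $a$, which must be a sum gate.

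We require that different product gates have different inputs, and that every gate is an input of some gate. Cycles are allowed. Let $U(G)$ be the set of $\xi\in(0,1)^N$ for which there are numbers $t_g>0$, $g\in G$, such that, with $t_0=0$,
$$t_g>2t_a+t_b\ \ \text{for sum gates},\qquad t_g>c(\xi)\,t_a\ \ \text{for product gates}.\tag{4.1}$$

In the next lemma, polynomials are rewritten with non-negative coefficients in $\xi_i$ and $1-\xi_i$. This device, due to Chonev, is used for parametric Markov chains in [5].

**Lemma 4.1.** *Let $X=\{\xi\in(0,1)^n:f_1(\xi)>0,\dots,f_h(\xi)>0\}$, where the $f_j$ have integer coefficients. There are a circuit $G$ in $n+1$ variables and a homeomorphism $U(G)\to X\times\mathbb R$ preserving the first $n$ coordinates. The circuit can be computed in time polynomial in $n$, $h$, the degrees, and the sums of the absolute values of the coefficients.*

Proof. Let $F=m_1+\dots+m_r$ be a nonempty sum of nonempty words. We first construct a circuit expressing $2F(\xi)<1$.

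Take sum gates $g_1,\dots,g_r$, and put $g_0=0$. For each $l$, form a chain of new gates starting from $g_r$. For each letter $c$ of $m_l$ in turn, add a sum gate with inputs $0$ and the preceding gate, followed by a product gate with literal $c$ that has this sum gate as its input. Give $g_l$ the last gate of the chain as first input, and $g_{l-1}$ as second input.

The inequalities (4.1) imply $t_{g_r}>2F(\xi)\,t_{g_r}$. Conversely, suppose $2F(\xi)<1$. Put $t_{g_r}=1$, and give the other gates, in order, values slightly larger than the right-hand sides of (4.1). Then all the inequalities hold. A disjoint union of such circuits expresses any finite conjunction of conditions $2F<1$.

Now write each $f_j$ as a sum of monomials with coefficients $\pm1$, allowing repetitions. Let $2^\nu$ be the least power of two that exceeds the number of terms in every $f_j$. The identity
$$1-\xi_{i_1}\cdots\xi_{i_p}=\sum_{l=1}^p\xi_{i_1}\cdots\xi_{i_{l-1}}(1-\xi_{i_l})$$
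shows that $2^\nu-f_j$ is a nonempty sum of words, some of which may be empty. With a new variable $\zeta$, we can therefore express the conditions
$$2(1-\zeta)<1,\qquad 2\zeta^{\nu+1}\big(2^\nu-f_j(\xi)\big)<1\quad(j=1,\dots,h).$$
For given $\xi$, they say that
$$\tfrac12<\zeta<\min\Big\{1,\ \min_j\big(2^{\nu+1}-2f_j(\xi)\big)^{-1/(\nu+1)}\Big\}.$$
The upper endpoint is continuous in $\xi$, and it exceeds $1/2$ exactly when $\xi\in X$. This gives the homeomorphism. The number and the lengths of the words used are polynomially bounded as stated. ∎

The next lemma places our fractals in Euclidean space.

**Lemma 4.2.** *A tree fractal in which every $q_{ij}$ is a constant sequence is isomorphic to the attractor of a family of Euclidean similarities of ratio $1/2$ satisfying the open set condition.*

Proof. Let $S'$ be a disjoint copy of $S$. Let $(\varepsilon_l)$ be the standard basis of $\mathbb R^{S\cup S'}$, and let $\Delta$ be its convex hull. By (T1) and (T2), for each $i\in S$ there is a permutation $\tau_i$ of $S\cup S'$ such that:

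- $\tau_i(i)=i$;
- $\tau_i(l)=j$ whenever $q_{ij}=P_l$;
- $\tau_i(l)\in S'$ for all other $l\in S$.

Let $O_i$ be the orthogonal map with $O_i\varepsilon_l=\varepsilon_{\tau_i(l)}$, and put $\varphi_i(p)=(\varepsilon_i+O_ip)/2$. The open set condition holds with the set $\{p>0,\ \sum_l p_l<1\}$.

We have $\varphi_i(\Delta)=\{p\in\Delta:p_i\ge1/2\}$, so the attractor $K'$ lies in $\Delta$. It contains $\varepsilon_l$ exactly when $l\in S$, and then $P_l$ is the only address of $\varepsilon_l$.

For distinct $i,j\in S$, the sets $\varphi_i(\Delta)$ and $\varphi_j(\Delta)$ meet only at $(\varepsilon_i+\varepsilon_j)/2$. This point belongs to $\varphi_i(K')$ exactly when $\tau_i^{-1}(j)\in S$, that is, when $i$ and $j$ are adjacent. Its addresses are then $iq_{ij}$ and $jq_{ji}$. So two sequences have the same image in $K'$ exactly when they are identified in the tree fractal. ∎

**Theorem 4.3.** *Let $X\subseteq(0,1)^n$ be defined by strict polynomial inequalities with integer coefficients. There is a fractal $\mathcal F$ with fixed vertices, generated by Euclidean similarities of ratio $1/2$ with the open set condition, such that*
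$$\mathcal M(\mathcal F)\cong X\times\mathbb R^d$$
*for some $d$. The first component of the homeomorphism is given by $n$ of the weights, and all solutions are regular. The fractal can be computed in polynomial time, in the sense of Lemma 4.1.*

Proof. Let $G$ be the circuit of Lemma 4.1, and put $N=n+1$. The letters are $0$, the literals, the gates, and four more letters $y,\bar y,z,\bar z$ for each sum gate.

Call $(x,\bar x)$, $(y,\bar y)$ and $(z,\bar z)$ *couples*. Each couple $(c,\bar c)$ is an edge of the tree, with $q_{c\bar c}=P_{\bar c}$ and $q_{\bar cc}=P_c$. The other edges are as follows.

| | edge $i,j$ | $q_{ij}$ | $q_{ji}$ |
|---|---|---|---|
| each variable | $0,\ x$ | $P_{\bar x}$ | $P_0$ |
| product gate $g$ with literal $c$ and input $a$ | $c,\ g$ | $P_a$ | $P_0$ |
| sum gate $g$ with inputs $a,b$ | $0,\ y$ | $P_{\bar y}$ | $P_a$ |
| | $\bar y,\ z$ | $P_a$ | $P_b$ |
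| | $\bar z,\ g$ | $P_b$ | $P_0$ |

Condition (T1) holds because different product gates have different inputs. Condition (T2) holds because $q_{ij}\ne P_i$. Since every gate is an input, $V=\{P_i:i\in S\}$. We thus have a tree fractal $\mathcal F$ with fixed vertices, and Lemma 4.2 applies to it.

*Step 1: the core.* Let $C$ be the set of pairs $\{P_c,P_{\bar c}\}$ coming from couples. Conditions (C1) and (C3) are clear.

Call the components of $T\setminus\{0\}$ *branches*. Call a pair $\{P_i,P_j\}$ *split* if no branch contains both $i$ and $j$. In particular, all pairs containing $P_0$ are split. A sum gate is the only gate in its branch. From this and the table, for each letter $i$, any two of the points $P_i$ and $q_{ij}$ form a split pair or a pair in $C$. Therefore:

$$\text{every pair leads directly only to split pairs and to pairs in } C.\tag{4.2}$$

For a split pair, the term of the cell $0$ in (2.1) is a split pair containing some $P_{\bar c}$, with $c$ adjacent to $0$. That pair leads directly to $\{P_c,P_{\bar c}\}$. So (C2) holds, and $C$ is a core.

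We have $L_s\ne\varnothing$ exactly when
$$s_c+s_{\bar c}=1\quad\text{for all couples},\tag{4.3}$$
and then $L_s=(0,\infty)^C$. Assume (4.3) from now on.

*Step 2: reduction to distances from $P_0$.* For a vector $R$, write $t_i=R(P_0,P_i)$, $t_0=0$ and $\ell_c=R(P_c,P_{\bar c})$.

For $i\neq0$, let $P_{i'}$ be the point $q_{0j}$, where $j$ is the neighbour of $0$ in the branch of $i$. Then $i'$ lies in the same branch as $i$. If $i$ and $j$ lie in different branches, (2.1) gives
$$(M_sR)(P_i,P_j)-(M_sR)(P_0,P_i)-(M_sR)(P_0,P_j)=s_0\big(R(P_{i'},P_{j'})-t_{i'}-t_{j'}\big).\tag{4.4}$$

Let $R$ be a positive fixed vector. The equation for $\{P_0,P_{\bar x}\}$ shows that $s_0<1$. Applying (4.4) first to $i',j'$ and then to $i,j$, we obtain
$$R(P_i,P_j)=t_i+t_j\quad\text{for all split pairs}.\tag{4.5}$$
By (4.2), the equations $M_sR=R$ at the pairs $\{P_0,P_i\}$ thus become a linear system in the $t_i$ and $\ell_c$.

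Conversely, suppose that this system has a positive solution. Define $R$ by $\ell$ on $C$ and by (4.5) on split pairs. On the remaining pairs define $R$ by the right-hand side of (2.1), which makes sense by (4.2). By (4.3) and (4.4), $R$ is a positive fixed vector. So, by Lemma 2.3, $s$ is admissible exactly when the system has a positive solution.

*Step 3: the system.* Consider a couple $(c,\bar c)$. A path from $P_0$ enters the cell $c$ at $\psi_c(P_a)$, for a certain letter $a$. Let $D$ be the sum of the terms of (2.1) that precede this cell. Then
$$t_c=D+s_c(t_a+t_c),\qquad t_{\bar c}=D+s_c(t_a+t_{\bar c})+(1-s_c)\ell_c.$$
Given the first equation, the second is equivalent to $t_{\bar c}=t_c+\ell_c$. If the path crosses both cells and leaves at $\psi_{\bar c}(P_a)$, these two cells contribute
$$s_c(t_a+t_{\bar c})+(1-s_c)(t_c+t_a)=t_a+t_c+s_c\ell_c.$$

Eliminating all the $t_{\bar c}$, we arrive at the following system:
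$$\begin{aligned}
t_x&=(s_0+s_x)t_x+\gamma_x,\\
t_g&=s_0t_x+s_xt_a+s_gt_g+\gamma_g&&\text{(product gate with literal }x),\\
t_g&=(1+s_0)t_x+(1-s_x)t_a+s_gt_g+\gamma_g&&\text{(product gate with literal }\bar x),\\
t_y&=(s_0+s_y)t_y+s_yt_a+\gamma_y&&\text{(sum gate)},\\
t_z&=(1+s_0)t_y+t_a+s_z(t_b+t_z)+\gamma_z&&\text{(sum gate)},\\
t_g&=(1+s_0)t_y+t_a+t_b+t_z+s_gt_g+\gamma_g&&\text{(sum gate)}.
\end{aligned}$$
Each $\gamma$ is a non-negative combination of the $\ell_c$ that includes a term $s_0\ell_x$ or $s_0\ell_y$. So each $\gamma$ is positive.

Put $\xi_i=s_{x_i}$, and let $\eta\in(0,\infty)^q$ be the list of the weights $s_0$, $s_y$, $s_z$ and $s_g$. The system has the form
$$t=\big(H_0(\xi)+H_1(\eta)\big)t+\gamma,$$
where $H_0$ and $H_1$ are non-negative and $H_1$ is linear in $\eta$. It has a positive solution exactly when $\rho(H_0+H_1)<1$.

Every coordinate of $\eta$ is at most some diagonal entry of $H_0+H_1$. So this condition forces all coordinates of $\eta$ to be less than $1$, and (4.3) then determines the remaining weights in $(0,1)$. Thus all solutions are regular, and
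$$\mathcal W(\mathcal F)\cong\big\{(\xi,\eta)\in(0,1)^N\times(0,\infty)^q:\ \rho\big(H_0(\xi)+H_1(\eta)\big)<1\big\}.\tag{4.6}$$

*Step 4: conclusion.* We first check that $\rho(H_0(\xi))<1$ exactly when $\xi\in U(G)$. For a sum gate, the inequality $H_0t<t$ reads
$$t_y>0,\qquad t_z>t_y+t_a,\qquad t_g>t_y+t_a+t_b+t_z,$$
which implies $t_g>2t_a+t_b$. For a product gate it implies $t_g>c(\xi)t_a$. Conversely, a solution of (4.1) extends to a positive solution of $H_0t<t$: take the $t_x$ and $t_y$ small, and each $t_z$ slightly larger than $t_y+t_a$.

For $\xi\in U(G)$, put $J=(I-H_0)^{-1}H_1\ge0$ and $\beta(\xi,\eta)=\rho(J)$. We claim that
$$\rho(H_0+H_1)<1\iff \xi\in U(G)\ \text{ and }\ \beta(\xi,\eta)<1.$$
If $(H_0+H_1)t<t$ for some $t>0$, then $H_0t<t$ and $Jt<t$. Conversely, if $\xi\in U(G)$ and $\beta<1$, then $t=(I-J)^{-1}(I-H_0)^{-1}\mathbf 1$ is positive and satisfies $(H_0+H_1)t=t-\mathbf 1$. This proves the claim.

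The function $\beta$ is continuous, non-negative, and homogeneous of degree one in $\eta$. Hence $(\xi,\eta)\mapsto(\xi,\eta/(1-\beta))$ maps the set in (4.6) homeomorphically onto $U(G)\times(0,\infty)^q$. By Lemma 2.3, $\mathcal M(\mathcal F)\cong\mathcal W(\mathcal F)\times\mathbb R^{\#C-1}$. Lemma 4.1 now gives the required homeomorphism. Finally, $\mathcal F$ has at most $1+2N+5\#G$ cells, and its gluing data are read directly from $G$. ∎

## 5. Consequences.

The class $\exists\mathbb R$ consists of the decision problems that reduce in polynomial time to the solvability over $\mathbb R$ of a finite system of polynomial equations and inequalities with integer coefficients. It contains NP and is contained in PSPACE; see [10]. As an input, a fractal is given by the finite sets $V\subseteq V^{(1)}$ and the maps $\psi_i|_V$.

We use the following form of Mnëv's theorem ([12], [18]; see [10, Section 4]). Suppose that a sign $+$ or $-$ is prescribed for every triple $i<j<l$ in $\{1,\dots,n\}$. It is $\exists\mathbb R$-complete to decide whether there are points $p_1,\dots,p_n$ in the plane such that each triangle $p_ip_jp_l$ is nondegenerate and has the prescribed orientation.

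**Theorem 5.1.** *Deciding whether a fractal has a G-eigenform is $\exists\mathbb R$-complete. The same is true for regular solutions. Both problems remain $\exists\mathbb R$-complete for fractals with fixed vertices generated by Euclidean similarities of ratio $1/2$ with the open set condition.*

Proof. For membership in $\exists\mathbb R$, take as unknowns the numbers $s_i^{-1}>0$, the coefficients $c_{uv}\ge0$, and an extension $g_u$ to $V^{(1)}$ of the indicator function $1_u$ of each vertex $u$. Impose the following conditions.

- Each $g_u$ is harmonic outside $V$ for the form $\sum_is_i^{-1}E(g\circ\psi_i)$.
- The associated bilinear form takes the value $E(1_u,1_v)$ at $(g_u,g_v)$.
- The matrix of $E$ on the functions vanishing at a chosen vertex has an inverse, whose entries are further unknowns.

This is a system of polynomial size expressing that $E\in\widetilde{\mathcal D}$ and $\Lambda_s(E)=E$. For regular solutions, add the conditions $s_i^{-1}>1$.

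For hardness, take an instance of the orientation problem. Translating and scaling do not change orientations, so we may require the points to lie in $(0,1)^2$. Each orientation condition is a strict inequality for a quadratic polynomial with six terms and coefficients $\pm1$. Theorem 4.3 produces, in polynomial time, a fractal of the required kind that has a G-eigenform exactly when these inequalities have a solution. All its solutions are regular. ∎

Consequently, the existence of a G-eigenform cannot be characterized by certificates checkable in polynomial time unless $\mathrm{NP}=\exists\mathbb R$. Non-existence cannot be so characterized unless $\mathrm{NP}=\mathrm{coNP}$.

**Corollary 5.2.**

- *(i) Every finite simplicial complex is homotopy equivalent to $\mathcal M(\mathcal F)$ for some fractal $\mathcal F$ as in Theorem 4.3.*
- *(ii) For every real algebraic set $Z$ defined over $\mathbb Q$, there is a fractal with $\mathcal M(\mathcal F)\cong Z\times\mathbb R^d$ for some $d$. In particular, $\mathcal M(\mathcal F)$ need not be a topological manifold.*
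- *(iii) For every algebraic number $\alpha\in(0,1)$, there are a fractal and a letter $x$ such that regular solutions exist and every solution has $s_x=\alpha$.*

Proof. (i) Embed the complex in a cube $(0,1)^n$ and take a compact smooth regular neighbourhood of it. Write this neighbourhood as $\{g\ge0\}$, where $g$ is smooth on the closed cube, is negative on its boundary, and has $0$ as a regular value. If a polynomial $f$ with rational coefficients is sufficiently $C^1$-close to $g$, then $\{f>0\}\cap(0,1)^n$ is diffeomorphic to $\{g>0\}$. Clear denominators and apply Theorem 4.3.

(ii) Apply the homeomorphism $\xi\mapsto(1-\xi)^{-1}-\xi^{-1}$ from $(0,1)$ to $\mathbb R$ in each coordinate. The preimage of $Z$ is primary, so Theorem 3.2 applies. If $Z$ consists of two crossing lines, $Z\times\mathbb R^d$ is not a manifold.

(iii) The set $\{\alpha\}$ is defined by the minimal polynomial of $\alpha$ and two rational bounds. Apply Theorem 3.2. ∎

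We do not know whether the equations in Theorem 3.2 can also be imposed on fractals with fixed vertices, or whether Theorem 5.1 holds for self-similar subsets of the plane.
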